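\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ly}{\langle y\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title{Steady shear flows over walls of arbitrary roughness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
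We study the steady Navier--Stokes equations above a rough wall, with a uniform shear at infinity. Over a flat wall the solution is Couette flow. For a wall with no structure, the existing theory is confined to the Stokes approximation. We prove that the plane nonlinear problem is well posed for every continuous wall whose height $\eps$, measured in viscous units, is below a universal constant. The disturbance is of order $\eps$, and it has a limit, the slip length, when the wall is stationary and ergodic. We then show that this estimate is false in three dimensions: there are walls of height $\eps$ over which every steady disturbance has size at least $c\,\eps^{3/5}$.
\end{abstract}

\section{Introduction}

Close to a solid wall, a viscous flow looks like a uniform shear. If the wall is rough, one expects this shear to survive, shifted by a small distance, as long as the asperities are lower than the viscous length. This expectation lies behind the notion of a hydraulically smooth wall. It also lies behind the wall laws used in computations, where the rough wall is replaced by a flat one carrying Navier's slip condition. We examine it for walls about which nothing is known except their height.

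\medskip
The mathematical theory of wall laws rests on a boundary layer problem, which describes a shear flow in the rough half-plane
$$\Om:=\{(x,y)\in\R^2,\ y>\gamma(x)\}$$
or in its three-dimensional analogue. Inertia is usually neglected in this problem, so that the corrector solves the Stokes equations. Periodic walls are treated in \cite{APV,JM1,JM2}, and stationary random walls in \cite{BG}. G\'erard-Varet and Masmoudi \cite{GM} solved the plane Stokes problem for every bounded Lipschitz $\gamma$, and proved that its solution has a limit at infinity under ergodicity assumptions; see also \cite{DP} for three dimensions. Stokes correctors are likewise the building blocks of the large-scale regularity theory for Navier--Stokes flows over bumpy boundaries \cite{HP,HPZ}.

Much less is known when inertia is kept in the layer and the wall has no structure. The closest result is due to Dalibard and G\'erard-Varet \cite{DG}. They solved the Navier--Stokes--Coriolis system above an arbitrary bounded Lipschitz bottom, for small boundary data and a fluid at rest at infinity. Rotation is essential there, since it makes the velocity decay away from the wall.

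\medskip
We consider here the Navier--Stokes problem itself, without rotation and driven by the shear. Let $\nu$ be the viscosity and $S$ the shear rate. Taking $\sqrt{\nu/S}$ and $\sqrt{\nu S}$ as units of length and velocity, we get
\begin{equation}\label{NS}
\left\{\begin{aligned}
u\cdot\na u+\na p-\Delta u&=0\quad\text{in }\Om,\\
\dv u&=0\quad\text{in }\Om,\\
u|_{\pa\Om}&=0,
\end{aligned}\right.
\end{equation}
with the requirement that $u-y\,e_1$ stay bounded, in a uniformly local sense. The wall is a continuous function with
\begin{equation}\label{wall}
-\eps\le\gamma\le0 .
\end{equation}
Our purpose is to solve this problem for all such walls when $\eps$ is below a fixed constant, and to decide whether the result carries over to three dimensions. We begin with three comments.

\begin{enumerate}
\item The field $\eps^{-1}u(\eps\,\cdot)$ solves the Navier--Stokes equations at Reynolds number $\eps^2$ above a wall of height one. The Stokes boundary layer is the formal limit $\eps\to0$. This limit is singular, because convection by the shear has an unbounded coefficient. A disturbance of length $l\gg1$ has its vorticity confined to $y\lesssim l^{1/3}$ (see \cite{Smith}), whereas in a Stokes flow it reaches $y\sim l$. Thus \eqref{NS} is not a perturbation of the Stokes problem, however small $\eps$ is.

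\item For the flat wall $\gamma=-\eps$, the solution is $u=(y+\eps)e_1$. The disturbance does not decay, and no better than a bounded disturbance can be expected in general.

\item Steady perturbations of shear flows over flat walls have been studied in several settings: with horizontal periodicity \cite{GMa}, in the triple-deck approximation \cite{IM}, and in a straight channel \cite{GGKRS}. The last work allows data with no horizontal decay, but it uses the finite width of the channel.
\end{enumerate}

\section{Statement of the results}

In $\R^2$ or $\R^3$ we use the norms
$$\|v\|_{L^2_{uloc}}:=\sup_a\|v\|_{L^2(B(a,1))},\qquad \|v\|_{H^1_{uloc}}:=\|v\|_{L^2_{uloc}}+\|\na v\|_{L^2_{uloc}} .$$
Let $U:=y_+e_1$. By a \emph{solution} of \eqref{NS} we mean a field $u=U+v$, where $v\in H^1_{uloc}$ is divergence free and vanishes outside $\Om$, such that
\begin{equation}\label{weak}
\int\na u:\na\varphi=\int u\otimes u:\na\varphi
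\end{equation}
for all divergence free $\varphi\in C^\infty_c(\Om)$. By an upward translation and a mollification, \eqref{weak} extends to all divergence free, compactly supported $\varphi\in H^1$ that vanish outside $\Om$. Our main result is the following.

\begin{theorem}\label{thm1}
There exist $\eps_0,\delta_0,C>0$ with the following property. If $0<\eps\le\eps_0$ and $\gamma:\R\to[-\eps,0]$ is continuous, then \eqref{NS} has exactly one solution $u=U+v$ with $\|v\|_{H^1_{uloc}}\le\delta_0$. It satisfies
\begin{equation}\label{main}
\|v\|_{L^2_{uloc}}+\sqrt\eps\,\|\na v\|_{L^2_{uloc}}\le C\eps
\end{equation}
and, for $y\ge1$,
$$|v_1|+y^{1/2}|v_2|+y\,|\curl v|+y^2|\na\curl v|\le C\eps .$$
\end{theorem}

The constants do not depend on the slope of $\gamma$, nor on its modulus of continuity. The flat wall $\gamma=-\eps$ shows that both powers of $\eps$ in \eqref{main} are sharp. Under an ergodicity assumption, the tangential velocity converges as well.

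\begin{theorem}\label{thm2}
Let $\eps\le\eps_0$, and let $\gamma$ be a stationary ergodic process with continuous paths and values in $[-\eps,0]$. There is a deterministic number $\alpha$, with $|\alpha|\le C\eps$, such that almost surely the solution of Theorem \ref{thm1} satisfies
$$v(x,y)\to(\alpha,0)\quad\text{as }y\to\infty,\text{ uniformly for }|x|\le y .$$
\end{theorem}

Far from the wall the flow is thus $(y+\alpha)e_1$, which obeys Navier's law $u_1=\alpha\,\pa_yu_1$ at $y=0$. Theorems \ref{thm1} and \ref{thm2} extend the boundary layer results of \cite{BG,GM} from Reynolds number zero to the range $(0,\eps_0^2]$. We say nothing about large roughness Reynolds numbers.

\medskip
The situation is different in three dimensions. We use coordinates $(x,y,z)$, where $y$ is still the normal variable and $z$ is the spanwise variable, and $\Om=\{y>\gamma(x,z)\}$.

\begin{theorem}\label{thm3}
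Let $\gamma_0:\R\to(-1,0)$ be smooth, $1$-periodic and not constant. There is $c>0$ such that, for $0<\eps\le1$, every solution $u=U+v$ of \eqref{NS} above the wall
$$\gamma(x,z)=\eps\,\gamma_0\Big(\frac{x+|z|}{\eps}\Big)$$
satisfies $\|v\|_{L^2_{uloc}}\ge c\,\eps^{3/5}$.
\end{theorem}

These walls satisfy \eqref{wall} and are uniformly Lipschitz. Hence \eqref{main} fails in three dimensions, whichever solution one chooses. We do not claim that the exponent $3/5$ is sharp, nor that solutions fail to exist. The wall is a herringbone pattern of riblets, a texture whose effect on turbulent flows has been studied numerically, for instance in \cite{BB}. Its two halves produce spanwise slip velocities of opposite signs. These force a vertical motion, which the shear converts into a much larger streamwise disturbance. This last step is the lift-up effect \cite{EP}.

\medskip
We now explain the difficulties in Theorem \ref{thm1}. Write $v=\na^\perp\psi:=(\pa_y\psi,-\pa_x\psi)$ and $\om=\Delta\psi$. For $y>0$ the equation is
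\begin{equation}\label{vort}
L\om=N(\psi,\psi),\qquad L:=\Delta-y\pa_x,\qquad N(\psi,\psi'):=\pa_y\psi\,\pa_x\Delta\psi'-\pa_x\psi\,\pa_y\Delta\psi' .
\end{equation}
The domain has no bounded direction, so energy methods give no uniformly local bound. Next, the growth $\psi\sim y$ that we must allow is that of a solution of the homogeneous equation. As a result, all dyadic blocks of low frequencies contribute equally to $\psi$, and they cannot be summed as they stand. Finally, \eqref{vort} contains two scalings: $x\sim y^3$ for the vorticity and $x\sim y$ for the potential part of the velocity. With respect to the first one, the term $\pa_x\psi\,\pa_y\om$ is a perturbation only if $v_2=O(y^{-1})$, which is more decay than we have. This term has to be controlled through its oscillation in $x$.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:lin} treats the linearized equation in the flat half-plane. We use the technique of \cite{DG}, which turns bounds on the symbol of the solution operator into bounds on integrable kernels, so that the operator acts on data with no horizontal decay. The solvability of the Orr--Sommerfeld equation comes from a multiplier of McLeod \cite[Chapter 10]{HM}, in the form given in \cite{GGKRS}. The low frequencies are summed after subtraction of the zero frequency solution.
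\item Section \ref{sec:main} proves Theorem \ref{thm1}. As in \cite{GM,DG}, a slab containing the roughness is treated separately from the half-plane. We estimate the slab problem in a weighted energy norm, in which the coupling of the two problems is $O(\eps)$ for every wall. For uniqueness, we show that every solution in the unit ball of $H^1_{uloc}$ has the decay required by the linear theory.
\item Sections \ref{sec:erg} and \ref{sec:3d} prove Theorems \ref{thm2} and \ref{thm3}. Two technical lemmas are proved in the appendices.
\end{itemize}

Throughout, $\ly:=1+y$, and $\zeta:\R\to[0,1]$ is a fixed smooth function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We set $\theta_h(y):=1-\zeta(y/h)$. A universal number $d\in(0,1/8]$ will be fixed in Lemma \ref{lem:slab}. Constants may depend on $d$, but not on $\eps$ or $\gamma$.

\section{The linearized equation in the half-plane}\label{sec:lin}

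This section is devoted to the problem
\begin{equation}\label{lin}
L\Delta\psi=\dv F\quad\text{in }\{y>0\},\qquad\psi=\pa_y\psi=0\quad\text{at }y=0 .
\end{equation}
A solution is a function $\psi\in C^1(\R\times[0,\infty))$, with $\psi/\ly$ and $\om=\Delta\psi$ bounded, which satisfies the boundary conditions, and the equation in the sense of distributions. For $h\ge0$ we set
$$\|\psi\|_{X_h}:=\sup_{x\in\R,\ y\ge h}\Big(\ly^{-1}|\psi|+|\pa_y\psi|+\ly^{1/2}|\pa_x\psi|+\ly|\om|+\ly^2|\pa_y\om|+\ly^{13/4}|\pa_x\om|\Big).$$
We denote by $\cF$ the Banach space of continuous fields $F=(F_1,F_2)$ on $\R\times[0,\infty)$ such that $\dv F$ is a function that vanishes for $y<d$, and
$$\|F\|_\cF:=\big\|\ly|F_1|+\ly^{9/4}|F_2|+\ly^{5/2}|\dv F|\big\|_{L^\infty}<\infty .$$

\begin{theorem}\label{thm:lin}
For every $F\in\cF$, problem \eqref{lin} has a unique solution. It is of class $C^3$ up to the boundary, and
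$$\|\psi\|_{X_0}+\|\psi\|_{C^3(\R\times[0,2])}\le C\|F\|_\cF .$$
\end{theorem}

We first bound $\psi$ and $\om$, by Fourier analysis in $x$. The derivatives will then follow from interior estimates.

\subsection{The Orr--Sommerfeld equation}

In this paragraph $F$ depends on $y$ only. It belongs to the space $\cE$ of continuous fields with
$$|F|_\cE:=\sup_{y\ge0}\big(\ly^{1/2}|F_1|+\ly^{17/8}|F_2|\big)<\infty .$$
These weights are weaker than those of $\cF$, a margin that will be used in Section \ref{sec:erg}. At frequency $\xi$, problem \eqref{lin} reads
\begin{equation}\label{OS}
\om''-(\xi^2+i\xi y)\om=i\xi F_1+F_2',\qquad\psi''-\xi^2\psi=\om,\qquad\psi(0)=\psi'(0)=0 .
\end{equation}
We let $\xi$ vary in a sector $\Gamma:=\{\xi\in\C\setminus\{0\},\ |\arg\xi|<\vartheta_0\}$. Negative frequencies are obtained by complex conjugation. For functions of polynomial growth, the conditions on $\psi$ in \eqref{OS} are equivalent to
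\begin{equation}\label{green}
\psi(y)=-\int_0^\infty\frac{e^{-\xi|y-y'|}-e^{-\xi(y+y')}}{2\xi}\,\om(y')\,dy',\qquad\int_0^\infty e^{-\xi y}\om\,dy=0 .
\end{equation}
The natural variable is $s=y/\lambda$, where $\lambda:=\min(|\xi|^{-1},|\xi|^{-1/3})$. We set
$$\kappa:=\xi\lambda,\qquad\beta:=\xi\lambda^3,\qquad q(s):=\kappa^2+i\beta s,\qquad\mu(s):=(1+|\beta|s)^{1/2}.$$

\begin{lemma}\label{lem:ode}
There exist $\vartheta_0,c>0$ such that the following holds for all $\xi\in\Gamma$. Let $w>0$ satisfy $w(s')\le(1+|s-s'|)^nw(s)$ for some $n$ and all $s,s'\ge0$. Let $|f_0|\le\mu^2w$, $|f_1|\le\mu w$ and $m\in\C$. Then the problem
$$r''-qr=f_0+f_1'\quad\text{on }(0,\infty),\qquad\int_0^\infty e^{-\kappa s}r\,ds=m$$
has a unique solution of polynomial growth, and
$$|r(s)|\le C_nw(s)+C_ne^{-cs}\Big(|m|+\int_0^\infty|e^{-\kappa s'}|\,w(s')\,ds'\Big).$$
\end{lemma}

The proof is given in Appendix A. By this lemma, \eqref{OS} has a unique solution $(\psi_\xi,\om_\xi)$ of polynomial growth. Applied to difference quotients in $\xi$, with growing weights $w$, the lemma also shows that $\psi_\xi(y)$ and $\om_\xi(y)$ are holomorphic in $\Gamma$.

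At low frequencies we compare $\psi_\xi$ with the function $\Theta$ defined by
\begin{equation}\label{Theta}
\Theta''(y)=-\int_y^\infty F_2,\qquad\Theta(0)=\Theta'(0)=0 ,
\end{equation}
which solves \eqref{OS} for $\xi=0$. It satisfies $|\Theta''|\le C\ly^{-9/8}|F|_\cE$ and $|\Theta|\le Cy|F|_\cE$.

\begin{lemma}\label{lem:symb}
Let $\xi\in\Gamma$ and $|F|_\cE\le1$. If $|\xi|\le1$, then for all $y\ge0$,
\begin{align}
\ly^{-1}|\psi_\xi-\Theta|+\ly|\om_\xi-\Theta''|&\le C\,|\xi|^{1/3}\ly,\label{low1}\\
\ly^{-1}|\psi_\xi|+\ly|\om_\xi|&\le C\big(|\xi|^{1/3}\ly\big)^{-1/2}.\label{low2}
\end{align}
If $|\xi|\ge1/16$, then
\begin{equation}\label{high}
\ly^{-1/2}|\psi_\xi|+\ly|\om_\xi|\le C|\xi|^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Low frequencies.} Let $|\xi|\le1$, so that $\lambda=|\xi|^{-1/3}\ge1$ and $\mu^2=1+s$. We write
$$\om_\xi(y)=\zeta(s)\Theta''(y)+\lambda^{-1}r(s).$$
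Then $r$ solves the problem of Lemma \ref{lem:ode} with
$$f_0=i\beta F_1+\lambda q\,\zeta\,\Theta'',\qquad f_1=\lambda^2(1-\zeta)F_2-\lambda\zeta'\,\Theta'',\qquad m=-\int_0^\infty e^{-\xi y}\zeta\,\Theta''\,dy ,$$
where $F$ and $\Theta''$ are evaluated at $y=\lambda s$. Since $\lambda|q|\le\ly$, we have
$$|f_0|\le C(1+s)^{-1/2},\qquad|f_1|\le C(1+s)^{-2},\qquad|m|\le C .$$
The lemma, with $w=(1+s)^{-3/2}$, gives $|r|\le C(1+s)^{-3/2}$. Hence
$$|\om_\xi-\Theta''|\le C\lambda^{-1}\quad\text{for }y\le\lambda,\qquad|\om_\xi|\le C\lambda^{1/2}y^{-3/2}\quad\text{for }y\ge\lambda,$$
and in particular $\int_0^\infty|\om_\xi|\le C$. For $y\le\lambda$ we use the formula
$$\psi_\xi(y)=\int_0^y\frac{\sinh\xi(y-y')}{\xi}\,\om_\xi(y')\,dy',$$
which yields $|\psi_\xi-\Theta|\le Cy^2/\lambda+C|\xi|^2y^3\le Cy^2/\lambda$. For $y\ge\lambda$ we use \eqref{green}, whose kernel is bounded by $\min(y,y')$, and find $|\psi_\xi|\le C(\lambda y)^{1/2}$. This proves \eqref{low1} for $y\le\lambda$ and \eqref{low2} for $y\ge\lambda$. The two remaining cases follow, because $\ly^{-1}|\Theta|+\ly|\Theta''|\le C$.

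\smallskip
\emph{High frequencies.} For $1/16\le|\xi|\le1$, \eqref{high} follows from \eqref{low2}. Let $|\xi|\ge1$, so that $\lambda=|\xi|^{-1}$ and $\mu^2=1+\lambda y$. The function $r(s)=\om_\xi(\lambda s)$ corresponds to $f_0=i\xi\lambda^2F_1$, $f_1=\lambda F_2$ and $m=0$. As $(\lambda\ly)^{1/2}\le\mu^2$, we can take $w=\lambda^{1/2}(1+\lambda s)^{-1}$. We obtain $|\om_\xi|\le C|\xi|^{-1/2}\ly^{-1}$, and then $|\psi_\xi|\le C|\xi|^{-5/2}$ by \eqref{green}.
\end{proof}

\subsection{Summation over frequencies}

Let $S_j:=\zeta(2^{-j}|D_x|)$ and $P_j:=S_{j+1}-S_j$. The symbol $p_j$ of $P_j$ is supported in $2^j\le|\xi|\le2^{j+2}$.

\begin{proposition}\label{prop:zero}
Let $F$ be continuous on $\R\times[0,\infty)$, with $\sup_x|F(x,\cdot)|_\cE\le1$. Then \eqref{lin} has a unique solution, and $\ly^{-1}|\psi|+\ly|\om|\le C$.
\end{proposition}

\begin{proof}
\emph{Step 1. Kernels.} Fix $y$, and let $T_\xi$ be one of the linear forms on $\cE$ estimated in Lemma \ref{lem:symb}, for instance $F\mapsto\psi_\xi(y)-\Theta(y)$. Assume that $\|T_\xi\|\le b$ for $\xi\in\Gamma$ with $2^{j-1}\le|\xi|\le2^{j+3}$. Cauchy's inequalities give $\|\pa_\xi^kT_\xi\|\le C_kb\,2^{-jk}$ on the support of $p_j$. After two integrations by parts,
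\begin{equation}\label{kernel}
K_j(x):=\frac1{2\pi}\int_\R e^{ix\xi}p_j(\xi)\,T_\xi\,d\xi\qquad\text{satisfies}\qquad\|K_j(x)\|\le\frac{Cb\,2^j}{(1+2^j|x|)^2}.
\end{equation}
Therefore $\int K_j(x-x')[F(x',\cdot)]\,dx'$ is bounded by $Cb$. The integrand is continuous in $x'$, since by Lemma \ref{lem:ode} the forms $T_\xi$ remain bounded when the weights of $\cE$ are weakened, locally uniformly in $\xi$.

In this way the symbols $\psi_\xi,\om_\xi$ define functions $\psi_j$ and $\om_j=\Delta\psi_j$. They solve \eqref{lin} with $P_jF$ in place of $F$. This is Fourier inversion if $F$ has compact support in $x$, and the general case follows by dominated convergence.

\smallskip
\emph{Step 2. Existence.} Let $\Theta(x,\cdot)$ be associated with $F(x,\cdot)$ by \eqref{Theta}. For $J\le-3$ we set
\begin{equation}\label{sum}
\psi:=S_J\Theta+\sum_{j<J}(\psi_j-P_j\Theta)+\sum_{j\ge J}\psi_j .
\end{equation}
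The right-hand side does not depend on $J$. Since $\pa_x^2S_J\Theta=\sum_{j<J}\pa_x^2P_j\Theta$, its Laplacian is
$$\om=S_J\pa_y^2\Theta+\sum_{j<J}(\om_j-P_j\pa_y^2\Theta)+\sum_{j\ge J}\om_j .$$
By Step 1 and Lemma \ref{lem:symb}, these series converge uniformly on every strip $\R\times[0,h]$. By the estimates for the Dirichlet Laplacian, \eqref{sum} then converges in $C^1$ on such strips, and the boundary conditions hold. To check the equation, let $J\to-\infty$. The middle sum in \eqref{sum} tends to zero. So does $L\Delta S_J\Theta-\dv S_JF$, in the sense of distributions, because $\pa_y^4\Theta=\pa_yF_2$ and all other terms contain the operator $\pa_xS_J$.

Given $y$, we now take for $J$ the largest integer with $2^J\le\ly^{-3}/8$. Then
\begin{equation}\label{sumbound}
\ly^{-1}|\psi|+\ly|\om|\le C+C\sum_{j<J}2^{(j-J)/3}+C\sum_{J\le j\le-4}2^{(J-j)/6}+C\sum_{j\ge-3}2^{-j/2}\le C .
\end{equation}

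\smallskip
\emph{Step 3. Uniqueness.} Let $\psi$ be a solution with $F=0$. Fix $j\in\Z$ and $x_0\in\R$. Let $\sigma$ be a Schwartz function with compact spectrum and $\sigma(0)=1$, and put $\psi^\eta:=\sigma(\eta(x-x_0))P_j\psi$. For small $\eta$, the spectrum of $\psi^\eta$ in $x$ lies in a fixed compact subset of $\R\setminus\{0\}$. The commutator $g^\eta:=L\Delta\psi^\eta$ involves only $x$-derivatives of $P_j\psi$ and $P_j\om$, so that $|g^\eta|\le C_j\eta\ly^2$.

The Fourier transform of $\psi^\eta$ in $x$ is a solution of polynomial growth of \eqref{OS}, with right-hand side $\widehat{g^\eta}$. We apply Lemma \ref{lem:ode} with $w=(1+s)^2$, and then the argument of Step 1 on finitely many dyadic blocks. This gives $|P_j\psi(x_0,y)|=|\psi^\eta(x_0,y)|\le C_{j,y}\,\eta$. Hence $P_j\psi=0$ for all $j$. As $\psi(\cdot,y)$ is bounded, $\psi$ does not depend on $x$. It is then a polynomial in $y$ of at most linear growth with $\psi(0)=\psi'(0)=0$, so it vanishes.
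\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}

We need two interior estimates, which will be used again for the nonlinear problem.

\begin{lemma}\label{lem:int}
Let $R\ge2$, and let $\|\cdot\|$ be the supremum norm on $\R\times(R/2,2R)$. Assume that $Lw=g=\dv F$ in this strip, with $w$, $g$ and $F$ bounded. Then, on the line $y=R$,
\begin{align}
|\na w|&\le C\big(R^{-1}\|w\|+R^{-1}\|F_1\|+\ln R\,\|F_2\|+\|g\|\big),\label{int1}\\
|\na w|&\le C\big(R^{-1}\|w\|+\ln R\,\|F\|+R^{-2}\|g\|\big),\label{int2}\\
|\pa_xw|&\le C\big(R^{-3}\|w\|+R^{-1}\ln R\,\|g\|\big).\label{int3}
\end{align}
\end{lemma}

The proof is in Appendix B. The second estimate concerns the normal velocity.

\begin{lemma}\label{lem:v2}
Let $\tau>2$. Assume that $|\psi|\le y$, $|\om|\le y^{-1}$ and $|\pa_x\om|\le y^{-\tau}$ for $y\ge1$. Then, for $y\ge2$,
$$|\na\psi|\le C,\qquad|\pa_x\psi|\le C_\tau\,y^{-\frac{\tau-2}{\tau-1}} .$$
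\end{lemma}

\begin{proof}
The first bound is the gradient estimate for $\Delta\psi=\om$ in a disk of radius $y/2$. For the second, we may assume that $y$ is large, so that $h:=y^{1/(\tau-1)}$ lies in $[2,y/2]$. Above the height $h$, the bounded function $\pa_x\psi$ is the sum of the Poisson integral of $\pa_x\psi(\cdot,h)$ and of the Green potential of $\pa_x\om$. In the first term we move the derivative onto the Poisson kernel. This gives
$$|\pa_x\psi(x,y)|\le\frac{Ch}{y}+\int_h^\infty(y'-h)\,y'^{-\tau}\,dy'\le\frac{Ch}y+C_\tau h^{2-\tau},$$
which is the claim.
\end{proof}

Now let $\|F\|_\cF\le1$, and let $\psi$ be given by Proposition \ref{prop:zero}. Since $\om$ is bounded, $\psi$ is locally in $H^2$ up to the wall. It solves a fourth order elliptic Dirichlet problem whose right-hand side is bounded and vanishes for $y<d$. Local regularity gives the $C^3$ bound. For $y\ge2$, estimates \eqref{int1} and \eqref{int3} yield
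$$|\na\om|\le C\big(y^{-2}+y^{-9/4}\ln y+y^{-5/2}\big)\le Cy^{-2},\qquad|\pa_x\om|\le C\big(y^{-4}+y^{-7/2}\ln y\big)\le Cy^{-13/4}.$$
Lemma \ref{lem:v2} with $\tau=3$ gives the bounds on $\na\psi$. Theorem \ref{thm:lin} is proved.

\section{Proof of Theorem \ref{thm1}}\label{sec:main}

\subsection{The equation for the stream function}

If $u=U+v$ is a solution, then $\psi:=\int_{-\infty}^yv_1$ belongs to $H^2_{loc}(\R^2)$, vanishes outside $\Om$, and $v=\na^\perp\psi$. Let $\cD$ be the space of compactly supported $\phi\in H^2(\R^2)$ that vanish outside $\Om$. We define
$$a(\psi,\phi):=\int\Delta\psi\,\Delta\phi-\int\big(U\otimes\na^\perp\psi+\na^\perp\psi\otimes U\big):\na\na^\perp\phi,\qquad\ell_0(\phi):=\int_\R\pa_y\phi(x,0)\,dx .$$
Taking $\varphi=\na^\perp\phi$, we see that \eqref{weak} is equivalent to
\begin{equation}\label{weakpsi}
a(\psi,\phi)=\ell_0(\phi)+\int v\otimes v:\na\na^\perp\phi\qquad\text{for all }\phi\in\cD .
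\end{equation}
For $\phi$ supported in $\{y>0\}$, this is the weak form of \eqref{vort}.

The oscillation of the nonlinear term is captured by the identity
$$N(\psi,\psi')=\pa_y(\psi\,\pa_x\om')-\pa_x(\psi\,\pa_y\om'),\qquad\om':=\Delta\psi' .$$
For $h\in\{d,1\}$ it gives $\theta_hN(\psi,\psi')=\dv F_h(\psi,\psi')$, where
$$F_h(\psi,\psi'):=\Big(-\theta_h\,\psi\,\pa_y\om',\ \ \theta_h\,\psi\,\pa_x\om'+\int_y^\infty\theta_h'\,\psi\,\pa_x\om'\,dy'\Big).$$
If $\psi$ and $\psi'$ have norm one in $X_h$, the two components are $O(\ly^{-1})$ and $O(\ly^{-9/4})$. The expression of $N$ in \eqref{vort} shows that the divergence is $O(\ly^{-5/2})$. Thus
\begin{equation}\label{bilin}
\|F_h(\psi,\psi')\|_\cF\le C\|\psi\|_{X_h}\|\psi'\|_{X_h}.
\end{equation}

\subsection{The linear problem in the rough slab}

From now on $\eps\le d$. We use the weight $\rho:=y+2\eps$, which is at least $\eps$ in $\Om$, and the sets $Q_k(h):=\{|x-k|<1,\ y<h\}$ for $k\in\Z$.

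Let $f\in H^1(\R^2)$ vanish outside $\{-\eps<y<8d\}$. From $\int f^2=-2\int\rho f\pa_yf$ on each vertical line, we get
\begin{equation}\label{hardy}
\int f^2\,dy\le40\,d\int\rho\,|\pa_yf|^2\,dy .
\end{equation}
We also have
\begin{equation}\label{L4}
\|f\|_{L^4}\le C\|\rho^{1/2}\na f\|_{L^2}.
\end{equation}
Indeed, view $f$ as an axisymmetric function on $\R^3$, with $\rho$ as the distance to the axis. Sobolev's inequality gives $\int\rho f^6\le C\|\rho^{1/2}\na f\|_{L^2}^6$, and \eqref{L4} follows from $\int f^4=-4\int\rho f^3\pa_yf$.

For $\phi\in\cD$ we set
$$|\phi|_k^2:=\int_{Q_k(2d)}\big(\rho|\na^2\phi|^2+|\na\phi|^2\big).$$
Let $\cW$ be the Banach space of linear forms $\ell$ on $\cD$ for which there is a constant $K$ such that
\begin{itemize}
\item $|\ell(\rho\phi)|\le K\sum_k|\phi|_k$ for all $\phi\in\cD$;
\item on $C_c^\infty(\{y>0\})$, $\ell$ is given by a function bounded by $Ky^{-7/2}$.
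\end{itemize}
The norm $\|\ell\|_\cW$ is the best constant $K$. Such a form is supported in $\{y\le2d\}$.

Forms carried by the line $y=0$ are small in $\cW$. Indeed, $\phi\in\cD$ vanishes for $y\le-\eps$, so that
$$\eps^{-1}|\phi(x,0)|+|\pa_y\phi(x,0)|\le2\int_{-\eps}^0|\pa_y^2\phi|\,dy\le2\Big(\int_{-\eps}^0\rho\,|\pa_y^2\phi|^2\,dy\Big)^{1/2}.$$
Since $\rho=2\eps$ at $y=0$, it follows that for bounded functions $b_0,b_1$,
\begin{equation}\label{trace}
\Big\|\phi\mapsto\int_\R\big(b_0\,\phi+b_1\,\pa_y\phi\big)(x,0)\,dx\Big\|_\cW\le C\eps\big(\|b_0\|_{L^\infty}+\|b_1\|_{L^\infty}\big).
\end{equation}

\begin{lemma}\label{lem:slab}
There is a universal $d\in(0,1/8]$ such that the following holds, with $\Om_d:=\Om\cap\{y<8d\}$. For every $\ell\in\cW$ there is $\psi\in H^2_{loc}(\R^2)$, vanishing outside $\Om_d$ and depending linearly on $\ell$, such that $a(\psi,\phi)=\ell(\phi)$ for all $\phi\in\cD$ vanishing outside $\Om_d$. It satisfies
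$$\sup_k\|\rho^{1/2}\na^2\psi\|_{L^2(Q_k(1))}+\sup_{0<y\le6d}\ \sum_{i=1}^3y^{i-1/2}|\na^i\psi|+\|\psi\|_{C^4(\R\times[3d,6d])}\le C\|\ell\|_\cW .$$
\end{lemma}

\begin{proof}
Let $\cH$ be the Hilbert space of $\phi\in H^2(\R^2)$ vanishing outside $\Om_d$, with $\|\phi\|_\cH:=\|\rho^{1/2}\na^2\phi\|_{L^2}$. By \eqref{hardy},
\begin{equation}\label{poinc}
\|\phi\|_{L^2}+\|\na\phi\|_{L^2}\le C_0\sqrt d\,\|\phi\|_\cH ,
\end{equation}
where $C_0$ denotes constants independent of $d$. As $\rho$ is affine,
$$\int\Delta\phi\,\Delta(\rho\phi)=\int\na^2\phi:\na^2(\rho\phi)=\int\rho|\na^2\phi|^2+\int\pa_y|\na\phi|^2=\|\phi\|_\cH^2 .$$
Let $E=1$ or $E=E_k:=\exp(-\sqrt{1+(x-k)^2})$, and let $\phi=E\psi$. The terms of $a(\psi,\rho E^2\psi)=a(E^{-1}\phi,\rho E\phi)$ that contain $U$ or a derivative of $E$ are bounded by
$$C_0\int\big(|\na\phi|+|\phi|\big)\big(\rho|\na^2\phi|+|\na\phi|+|\phi|\big)\le C_0\,d\,\|\phi\|_\cH^2 ,$$
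by \eqref{poinc} and $\rho\le10d$. We fix $d$ so small that
\begin{equation}\label{coerc}
a(\psi,\rho E^2\psi)\ge\tfrac12\|E\psi\|_\cH^2 .
\end{equation}

Multiplication by $\rho$ is an automorphism of $\cH$. By \eqref{coerc} with $E=1$ and the Lax--Milgram lemma, the problem has a solution $\psi_n\in\cH$ when $\ell$ is replaced by $\ell_n:=\ell(\zeta(|x|/n)\,\cdot)$. With $E=E_k$ we get
$$\tfrac12\|E_k\psi_n\|_\cH^2\le\ell_n(\rho E_k^2\psi_n)\le C\|\ell\|_\cW\sum_{k'}|E_k^2\psi_n|_{k'}\le C\|\ell\|_\cW\|E_k\psi_n\|_\cH .$$
A weak limit $\psi$ of $(\psi_n)$ is a solution with $\sup_k\|E_k\psi\|_\cH\le C\|\ell\|_\cW$. By \eqref{coerc} it is the only solution for which this quantity is finite, so it depends linearly on $\ell$.

By \eqref{poinc} and \eqref{L4}, $\psi$ is bounded in $L^2(Q_k(1))$ and $\na\psi$ in $L^4(Q_k(1))$ by $C\|\ell\|_\cW$. For $0<y<8d$ we have $|L\Delta\psi|\le\|\ell\|_\cW\,y^{-7/2}$. The interior $W^{4,4}$ estimate in a disk $B$ of radius $y/4$, applied to $\psi$ minus its mean, gives at the center
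$$\sum_{i=1}^3y^{i-1}|\na^i\psi|\le C\big(y^{-1/2}\|\na\psi\|_{L^4(B)}+y^3\|L\Delta\psi\|_{L^\infty(B)}\big)\le Cy^{-1/2}\|\ell\|_\cW .$$
The $C^4$ bound holds because $L\Delta\psi=0$ for $2d<y<8d$.
\end{proof}

\subsection{Existence}

Let $\cZ$ be the Banach space of $\psi\in H^2_{loc}(\R^2)$ that vanish outside $\Om$, with $\Delta\psi\in C^1(\{y>0\})$ and
$$\|\psi\|_\cZ:=\sup_k\|\rho^{1/2}\na^2\psi\|_{L^2(Q_k(1))}+\sup_{0<y\le1}\big(y^{1/2}|\na\psi|+y^{5/2}|\na\Delta\psi|\big)+\|\psi\|_{X_d}<\infty .$$
Applying \eqref{hardy} and \eqref{L4} to $\na\psi$ times a cutoff, we get
\begin{equation}\label{ZL4}
\sup_k\|\na\psi\|_{L^4(Q_k(1))}\le C\|\psi\|_\cZ .
\end{equation}

\begin{proposition}\label{prop:inv}
If $\eps$ is small enough, there is a linear map $\mathcal S:\cW\times\cF\to\cZ$, of norm at most $C$, such that $\psi=\mathcal S(\ell,F)$ satisfies
$$a(\psi,\phi)=\ell(\phi)+\int_{y>0}\phi\,\dv F\qquad\text{for all }\phi\in\cD .$$
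\end{proposition}

\begin{proof}
Let $\psi^-$ be the function of Lemma \ref{lem:slab} multiplied by $\zeta(y/3d)$. Then $\|\psi^-\|_\cZ\le C\|\ell\|_\cW$. Any $\phi\in\cD$ is the sum of a function supported in $\{y<3d\}$ and of one supported in $\{y>2d\}$. Hence
$$a(\psi^-,\phi)=\ell(\phi)+\int g\,\phi,\qquad g:=\mathbf 1_{y>2d}\,L\Delta\psi^- .$$
The function $g$ is continuous, supported in $\{3d\le y\le6d\}$, and bounded by $C\|\ell\|_\cW$. It is the divergence of $G:=(0,-\int_y^\infty g)$, and $\|G\|_\cF\le C\|\ell\|_\cW$.

Let $\psi^+$ be the solution of \eqref{lin} with data $F-G$, extended by zero to $y<0$. By Theorem \ref{thm:lin}, $\|\psi^+\|_\cZ\le C(\|\ell\|_\cW+\|F\|_\cF)$. We integrate by parts in $\{y>0\}$. The convective part of $a$ produces no boundary term, as $U$ and $\na\psi^+$ vanish at $y=0$. With $\om^+=\Delta\psi^+$, we obtain
$$a(\psi^-+\psi^+,\phi)=\ell(\phi)+\ell'(\phi)+\int_{y>0}\phi\,\dv F,\qquad\ell'(\phi):=\int_\R\big(\pa_y\om^+\,\phi-\om^+\,\pa_y\phi\big)(x,0)\,dx .$$
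By \eqref{trace}, $\|\ell'\|_\cW\le C\eps(\|\ell\|_\cW+\|F\|_\cF)$. For small $\eps$ the map $(\ell,F)\mapsto(\ell+\ell',F)$ is therefore invertible, with a uniformly bounded inverse. We compose this inverse with $(\ell,F)\mapsto\psi^-+\psi^+$.
\end{proof}

For $\psi\in\cZ$ and $v=\na^\perp\psi$, we split the last term of \eqref{weakpsi} as
$$\int v\otimes v:\na\na^\perp\phi=\ell_\psi(\phi)+\int_{y>0}\phi\,\dv F_d(\psi,\psi),\qquad\ell_\psi(\phi):=\int v\otimes v:\na\na^\perp\big((1-\theta_d)\phi\big).$$
By \eqref{ZL4} and Poincar\'e's inequality,
$$|\ell_\psi(\rho\phi)|\le C\sum_k\int_{Q_k(2d)}|v|^2\big(\rho|\na^2\phi|+|\na\phi|+|\phi|\big)\le C\|\psi\|_\cZ^2\sum_k|\phi|_k .$$
In $\{y>0\}$, $\ell_\psi$ is the function $(1-\theta_d)N(\psi,\psi)$, which is bounded by $C\|\psi\|^2_\cZ\,y^{-3}$ and vanishes for $y\ge2d$. Together with \eqref{bilin}, this shows that $\psi\mapsto(\ell_\psi,F_d(\psi,\psi))$ is a quadratic map from $\cZ$ to $\cW\times\cF$, of norm at most $C$. Moreover $\|\ell_0\|_\cW\le C\eps$ by \eqref{trace}. Hence, for small $\eps$, the map
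$$\psi\mapsto\mathcal S\big(\ell_0+\ell_\psi,\ F_d(\psi,\psi)\big)$$
is a contraction of a ball of radius $C\eps$ in $\cZ$. Its fixed point solves \eqref{weakpsi}.

The pointwise bounds of Theorem \ref{thm1} are part of the $X_d$ norm. Near the wall, \eqref{main} follows from \eqref{ZL4} and $\rho\ge\eps$. Away from it, it follows from the bounds on $v$ and $\om$ by interior elliptic estimates.

\subsection{Decay of uniformly local solutions}

Theorem \ref{thm1} asserts uniqueness in a class that involves no decay. The next proposition shows that the decay is automatic.

\begin{proposition}\label{prop:decay}
Let $u=U+v$ be a solution with $M:=\|v\|_{H^1_{uloc}}\le1$. Then $|\na^kv|\le C_kM$ for $y\ge1/4$ and all $k\ge0$, and $\|\psi\|_{X_1}\le CM$.
\end{proposition}

\begin{proof}
\emph{Step 1. Local bounds.} Let $y_0\ge1/4$. To remove the large drift, we set
$$\tilde u(t,x,y):=u(x+y_0t,y)-y_0e_1,\qquad\tilde\om(t,x,y):=\om(x+y_0t,y).$$
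Then $\pa_t\tilde\om+\dv(\tilde u\,\tilde\om)=\Delta\tilde\om$ for $y>0$. In the disk of radius $1/8$ centered at $(0,y_0)$, $\tilde u$ is bounded in $L^\infty_tH^1$ uniformly in $y_0$, and $\tilde\om$ is $O(M)$ in $L^\infty_tL^2$. Serrin's interior regularity argument \cite{Serrin} applies: one alternates heat estimates for the vorticity with elliptic estimates for the velocity, and bounds all spatial derivatives. The equation being linear in $\tilde\om$, we get $|\na^kv|\le C_kM$ on the line $y=y_0$. Near the wall, $\psi$ is $O(M)$ in $H^2(Q_k(1))$. Hence $|\psi|\le CM\ly$ for $y\ge0$.

\smallskip
\emph{Step 2. Decay of $\om$ and $\na\om$.} We use coordinates of von Mises type. For large $y$, let $Y:=(y^2+2\psi)^{1/2}$, so that $u=\na^\perp(Y^2/2)$. By Step 1,
$$|Y-y|\le C,\qquad|\na(Y-y)|+|\na^2Y|\le C/y .$$
Thus $(x,Y)$ are coordinates for large $y$. If $\om=w(x,Y)$, then $u\cdot\na\om=Y\,\pa_yY\,\pa_xw$, and the equation $\Delta\om=u\cdot\na\om$ becomes, in the variables $(x,Y)$,
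$$Lw=\dv\big((I-A)\na w\big),\qquad A:=\frac1{\pa_yY}\begin{pmatrix}1&\pa_xY\\\pa_xY&|\na Y|^2\end{pmatrix}.$$
Here $|I-A|+|\na A|\le C/Y$, and the right-hand side is bounded by $CM$. Let
$$G(y):=\sup_x|\na\om(x,y)|,\qquad G^*(y):=\sup_{[y/4,4y]}G .$$
Estimate \eqref{int2} gives, for large $y$,
$$G(y)\le\frac Cy\sup_{\R\times[y/3,3y]}|\om|+\frac{C\ln y}y\,G^*(y)+\frac{CM}{y^2}.$$
The mean of $\om=\dv\na\psi$ over a disk of radius $\eta y$ is $O(M/(\eta y))$. Therefore, for $0<\eta\le1/12$,
\begin{equation}\label{interp}
\sup_{\R\times[y/3,3y]}|\om|\le\frac{CM}{\eta y}+\eta y\,G^*(y).
\end{equation}
Choosing $\eta$ small and then $y_1\ge4$ large, we find
$$G(y)\le CMy^{-2}+\tfrac1{32}\,G^*(y)\qquad\text{for }y\ge y_1 .$$
For $\sigma>0$, the quantity $K_\sigma:=\sup_{y\ge1}G(y)/(y^{-2}+\sigma)$ is finite by Step 1. The last inequality, and Step 1 for $y\le y_1$, give $K_\sigma\le CM+K_\sigma/2$. We let $\sigma\to0$ and return to \eqref{interp}. This yields
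$$|\na\om|\le CMy^{-2},\qquad|\om|\le CMy^{-1}\qquad\text{for }y\ge1 .$$

\smallskip
\emph{Step 3. Horizontal derivatives.} We go back to \eqref{vort}, with $g:=N(\psi,\psi)$. By Step 2, $|g|\le CMy^{-2}$. So \eqref{int3} gives $|\pa_x\om|\le CMy^{-5/2}$, and Lemma \ref{lem:v2} gives $|\pa_x\psi|\le CMy^{-1/3}$. This improves the bound on $g$ to $CMy^{-7/3}$. A second application of \eqref{int3} gives $|\pa_x\om|\le CMy^{-13/4}$, and Lemma \ref{lem:v2} with $\tau=3$ gives $|\pa_x\psi|\le CMy^{-1/2}$.
\end{proof}

\subsection{Uniqueness}

We claim that there are $\eps_1,\delta_0>0$ such that, for $\eps\le\eps_1$, at most one solution satisfies $\|v\|_{H^1_{uloc}}\le\delta_0$. Suppose not. Then there are $\eps_n\to0$, $\delta_n\to0$, walls $\gamma_n$, and distinct solutions $\psi_n,\psi_n'$ whose velocities $v_n,v_n'$ have norm at most $\delta_n$. The difference $\Psi_n:=\psi_n-\psi_n'$ satisfies
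\begin{equation}\label{diff}
a(\Psi_n,\phi)=\int\big(\na^\perp\Psi_n\otimes v_n+v_n'\otimes\na^\perp\Psi_n\big):\na\na^\perp\phi ,
\end{equation}
and $L\Delta\Psi_n=N(\Psi_n,\psi_n)+N(\psi_n',\Psi_n)$ for $y>0$. Let $m_n:=\sup_{y\le4}|\Psi_n|$.

By Proposition \ref{prop:decay}, the last equation is a linear elliptic equation for $\Psi_n$ with uniformly smooth coefficients on $\{1/4\le y\le4\}$. So each derivative of $\Psi_n$ is $O(m_n)$ on $\{1\le y\le3\}$. The function $\theta_1\Psi_n$ solves \eqref{lin} with
$$F=F_1(\Psi_n,\psi_n)+F_1(\psi_n',\Psi_n)+\Big(0,\ -\int_y^\infty[L\Delta,\theta_1]\Psi_n\,dy'\Big),$$
where $F_1(\cdot,\cdot)$ is the field $F_h(\cdot,\cdot)$ of \eqref{bilin} with $h=1$. Theorem \ref{thm:lin}, \eqref{bilin} and Proposition \ref{prop:decay} give
$$\|\Psi_n\|_{X_1}\le Cm_n+C\delta_n\|\Psi_n\|_{X_1},$$
and the left-hand side is finite. Hence $\|\Psi_n\|_{X_1}\le Cm_n$ for large $n$. In particular $m_n>0$. We divide $\Psi_n$ by $m_n$, which preserves \eqref{diff}.

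Next let $e_n:=1+\sup_k\|\na^2\Psi_n\|_{L^2(Q_k(3))}$. By interpolation, $\na\Psi_n$ is $O(e_n^{1/2})$ in $L^2(Q_k(3))$, and it is $O(e_n)$ in $L^4(Q_k(3))$. We test \eqref{diff} with $\Psi_n$ times a nonnegative cutoff, equal to $1$ on $Q_k(2)$ and supported in $\{|x-k|<2,\ y<3\}$. Together with the interior bounds, this gives $e_n^2\le Ce_n^{3/2}+C\delta_ne_n^2$. Thus $(e_n)$ is bounded.

After a translation in $x$, we may assume that $\sup_{Q_0(4)}|\Psi_n|\ge1/2$. A subsequence converges weakly in $H^2_{loc}(\R^2)$, hence locally uniformly, to some $\Psi\ne0$. The limit vanishes for $y\le0$, satisfies $L\Delta\Psi=0$ for $y>0$, and inherits the bounds above. By boundary regularity it is a solution of \eqref{lin} with $F=0$. This contradicts Theorem \ref{thm:lin}, and the claim follows.

Finally we take $\eps_0\le\eps_1$ so small that the solution constructed above, whose norm in $H^1_{uloc}$ is at most $C\sqrt\eps$, lies in the ball of radius $\delta_0$. Theorem \ref{thm1} is proved.

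\section{Proof of Theorem \ref{thm2}}\label{sec:erg}

Let walls $\gamma_n$ satisfying \eqref{wall} converge locally uniformly to $\gamma$. Any weak limit of the corresponding solutions is a solution for $\gamma$, with $\|v\|_{H^1_{uloc}}\le\delta_0$. By uniqueness and Proposition \ref{prop:decay}, the map $\gamma\mapsto\psi$ is continuous with values in $C^\infty(\{y\ge1\})$. It also commutes with translations. So $\psi$ is a stationary ergodic field.

The function $\theta_1\psi$ solves \eqref{lin} with the stationary data
$$F=F_1(\psi,\psi)+\Big(0,\ -\int_y^\infty[L\Delta,\theta_1]\psi\,dy'\Big).$$
This field is bounded in $\cF$, and it is locally Lipschitz in $y$ uniformly in $x$. Hence $\psi$ is given by \eqref{sum} for $y\ge2$. We take $J=J(y)$ as in \eqref{sumbound}, and study the terms of $\psi(0,y)/y$ as $y\to\infty$. We use Birkhoff's theorem in the following form: if $f$ is bounded, stationary and ergodic, then almost surely $f(\Lambda\,\cdot)\to\mathbb Ef$ weakly-$*$ in $L^\infty(\R)$ as $\Lambda\to\infty$.

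\begin{itemize}
\item By \eqref{Theta}, $\Theta(x,y)/y$ converges uniformly in $x$ to the bounded stationary function $B(x):=-\int_0^\infty y'F_2(x,y')\,dy'$. Hence $S_J\Theta(0,y)/y\to\alpha:=\mathbb EB$ almost surely.

\item By Lemma \ref{lem:symb}, the terms with $|j-J|>n$ contribute at most $C(2^{-n/6}+y^{-1/2})$.

\item Let $|j-J|\le n$, and let $\tilde P_j:=S_{j+2}-S_{j-1}$. The term of index $j$ does not change if $F$ is replaced by $\tilde P_jF$. By \eqref{kernel}, its contribution is at most
$$C\int_\R\big|(\tilde P_jF)(2^{-j}x,\cdot)\big|_\cE\,\frac{dx}{(1+|x|)^2}.$$
Almost surely, $(\tilde P_jF)(2^{-j}x,y')\to0$ as $j\to-\infty$, for all $x$ and all rational $y'$, hence locally uniformly in $y'$. The weights of $\cF$ grow strictly faster than those of $\cE$, so this convergence holds in $\cE$. The integral tends to zero by dominated convergence.
\end{itemize}

Letting $y\to\infty$ and then $n\to\infty$, we obtain $\psi(0,y)/y\to\alpha$ almost surely. Consider now the functions $\psi_R:=R^{-1}\psi(R\,\cdot)$. They are locally bounded in $\{y>0\}$ together with their Laplacians, and $\pa_x\psi_R\to0$ as $R\to\infty$. Hence $\psi_R\to\alpha y$ in $C^1_{loc}(\{y>0\})$. This is the convergence stated in Theorem \ref{thm2}, and $|\alpha|\le C\eps$ by Theorem \ref{thm1}.

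\section{Proof of Theorem \ref{thm3}}\label{sec:3d}

Let $\delta:=\|v\|_{L^2_{uloc}}$. We test the equation with an approximate solution of the adjoint linearized problem, which varies on a scale $R\ge1$ in $y$ and $z$.

\medskip
\emph{Step 1. An averaged identity.} Let $\mathcal A$ and $\varphi=\curl\mathcal A$ be Lipschitz fields that vanish outside $\Om$, are periodic in $x$, and have compact support in $(y,z)$. Let $\pi$ be a bounded function with the same periodicity and bounded support in $(y,z)$. Assume that
$$\mathcal R:=\Delta\varphi-\na\pi+y_+\pa_x\varphi-\mathbf 1_{y>0}\,\varphi_1e_2$$
is a bounded function in $\Om$. We use the test field $\curl(\zeta(|x|-X)\mathcal A)$ in \eqref{weak}, expand $u=U+v$, and integrate by parts. The regions where the cutoff varies give terms that stay bounded as $X\to\infty$. We get
\begin{equation}\label{avg}
-\int_{|x|<X,\ y=0}\varphi_1=\int_{|x|<X}v\cdot\mathcal R+\int_{|x|<X}v\otimes v:\na\varphi+O(1).
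\end{equation}

\medskip
\emph{Step 2. The outer part.} Fix an odd smooth function $b$, supported in $1\le|z|\le2$, with $\int_0^\infty b=1$ and $\int_0^\infty zb=0$. It is the second derivative of a compactly supported function. For $y>0$ we define
$$\Xi:=R^2\,\Xi_0\Big(\frac yR,\frac zR\Big),\qquad\Xi_0(y,z):=\zeta(y)\Big(\frac{y^2}2\,b(z)-\frac{y^4}{12}\,b''(z)\Big),$$
$$\phi:=-\int_{-\infty}^z\Delta^2\Xi\,dz',\qquad\pi^0:=\int_{-\infty}^z\Delta\pa_y\Xi\,dz',\qquad\varphi^0:=(\phi,-\pa_z\Xi,\pa_y\Xi),$$
and we extend these functions by zero to $y<0$. They are supported in $\{y\le2R,\ |z|\le2R\}$, and so is the vector potential $-\Xi e_1-(\int_{-\infty}^z\phi\,dz')e_2$ of $\varphi^0$.

Near $y=0$ we have $\Delta^2\Xi=O(y^2)$ and $\Delta\pa_y\Xi=O(y)$. Hence $\pi^0$ is continuous, and the only component of $\na\varphi^0$ that jumps across $y=0$ is $\pa_y\varphi^0_3$. A direct computation gives
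\begin{equation}\label{outer}
\Delta\varphi^0-\na\pi^0-\phi\,e_2=b(z/R)\,\delta_{\{y=0\}}\,e_3+(\Delta\phi)\,e_1,\qquad|\Delta\phi|\le CR^{-3},\qquad|\na\varphi^0|\le C ,
\end{equation}
where $\delta_{\{y=0\}}$ is the surface measure on the plane $y=0$.

\medskip
\emph{Step 3. The cell problem.} For each sign, let $(\chi^\pm,q^\pm)$ be the function of $(x\pm z,y)$, $1$-periodic in the first variable and of finite energy per period, that solves
$$-\Delta\chi^\pm+\na q^\pm=\delta_{\{y=0\}}\,e_3,\qquad\dv\chi^\pm=0\qquad\text{in }\{y>\gamma_0(x\pm z)\},$$
with $\chi^\pm=0$ on and below the wall. This is the classical periodic boundary layer \cite{JM1,JM2}, given by the Lax--Milgram lemma. The field $\chi^\pm+y_+e_3$ is smooth up to the wall. By Fourier series, the horizontal mean $\bar\chi^\pm$ of $\chi^\pm$ is constant for $y\ge0$, and $\chi^\pm-\bar\chi^\pm$ and $q^\pm$ decay exponentially with all their derivatives. By reflection in $z$, $\bar\chi_1^\pm=\pm m$ for some $m$.

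We claim that $m\ne0$. This is the inequality between the two protrusion heights of riblets \cite{LMP}, and we recall why it holds. Let $n=(e_1+e_3)/\sqrt2$ and $t=(e_3-e_1)/\sqrt2$, and write $\sqrt2\,\chi^+=w\,t+w_1n+w_2e_2$. In the plane spanned by $n$ and $e_2$, the function $w$ solves $-\Delta w=\delta_{\{y=0\}}$, and $(w_1,w_2)$ solves the Stokes system with force $\delta_{\{y=0\}}n$. Denote by a bar the mean on $y=0$, and take integrals per unit horizontal length. Then $2m=\bar w_1-\bar w$. The function $w$ is the unique maximizer of $\mathcal J(f):=2\bar f-\int|\na f|^2$ among periodic functions vanishing on the wall, and the energy identities give
$$\bar w=\mathcal J(w),\qquad\bar w_1=\mathcal J(w_1)-\int|\na w_2|^2 .$$
If $m=0$, then $w_2=0$ and $w_1=w$. By incompressibility, $w$ extended by zero depends on $y$ only. This is impossible, since $w$ is positive in the fluid and $\gamma_0$ is not constant.

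\medskip
\emph{Step 4. The inner part.} The field $\mathcal B^\pm:=\int_{-1}^y\chi^\pm\times e_2\,dy'$ vanishes on and below the wall, and $\curl\mathcal B^\pm=\chi^\pm$. In the fluid it satisfies
$$|\mathcal B^\pm|\le C(2+y),\qquad|\na\mathcal B^\pm|\le C,\qquad|\na^2\mathcal B^\pm|\le Ce^{-cy}.$$
Let $\sigma(y,z):=\zeta(y)\,b(z/R)$. On $\{\pm z>0\}$ we set
$$\varphi^1:=\curl\big(\eps^2\sigma\,\mathcal B^\pm(\cdot/\eps)\big)=\eps\sigma\,\chi^\pm(\cdot/\eps)+\eps^2\na\sigma\times\mathcal B^\pm(\cdot/\eps),\qquad\pi^1:=\sigma\,q^\pm(\cdot/\eps).$$
These functions are supported in $\{y\le2,\ R\le|z|\le2R\}$. The derivatives of $\sigma$ are bounded uniformly in $R$. Hence, in $\Om$,
\begin{equation}\label{inner}
\begin{gathered}
\Delta\varphi^1-\na\pi^1=-b(z/R)\,\delta_{\{y=0\}}\,e_3+O\big(\eps+e^{-cy/\eps}\big),\\
|\varphi^1|+y_+|\pa_x\varphi^1|\le C\eps,\qquad|\na\varphi^1|\le C .
\end{gathered}
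\end{equation}

\medskip
\emph{Step 5. Conclusion.} We apply \eqref{avg} with $\varphi=\varphi^0+\varphi^1$ and $\pi=\pi^0+\pi^1$. The singular terms in \eqref{outer} and \eqref{inner} cancel. On $y=0$ we have $\varphi_1=\eps\,b(z/R)\,\chi_1^\pm(\cdot/\eps)$, because $\mathcal B^\pm\cdot e_2=0$. So the left-hand side of \eqref{avg}, divided by $2X$, tends to $-2m\eps R$. On the right-hand side we use the Cauchy--Schwarz inequality on unit cubes, where the error term of \eqref{inner} has $L^2$ norm $O(\sqrt\eps)$. We obtain
$$2|m|\,\eps R\le C\big(\delta R^{-1}+\delta\sqrt\eps\,R+\delta^2R^2\big).$$
For $R=\eps^{-1/5}$ this gives $|m|\le C\big(\delta\eps^{-3/5}+(\delta\eps^{-3/5})^2\big)$. Since $m\ne0$, Theorem \ref{thm3} follows.

\section*{Appendix A: Proof of Lemma \ref{lem:ode}}

The parameters have the form $(\kappa,\beta)=(ae^{i\vartheta},be^{i\vartheta})$, with
$$0\le a,b\le1,\qquad\max(a,b)=1,\qquad|\vartheta|\le\vartheta_0 .$$
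We work on the whole of this compact set, starting with $\vartheta_0=\pi/16$.

\medskip
\emph{The Dirichlet problem.} If $r(0)=0$, then
$$\re\Big(e^{-i\pi/4}\int_0^\infty|r'|^2+q|r|^2\Big)\ge c\int_0^\infty|r'|^2+(a^2+bs)|r|^2\ge c'\int_0^\infty|r'|^2+\mu^2|r|^2 ,$$
where Poincar\'e's inequality on $(0,1)$ is used when $a<1$. For compactly supported $f_0,f_1$, the Lax--Milgram lemma thus gives a solution of $r''-qr=f_0+f_1'$ with $r(0)=0$.

Fix $s_0\ge0$, and introduce the Agmon weight $E:=e^{-\eta D}$, where $D(s):=|\int_{s_0}^s\mu|$. Since $|E'|\le\eta\mu E$, testing with $E^2\bar r$ gives, for a small universal $\eta$,
$$\int E^2\big(|r'|^2+\mu^2|r|^2\big)\le C\int E^2\big(\mu^{-2}|f_0|^2+|f_1|^2\big).$$
As $\mu$ is nondecreasing, $\mu(s_0)|r(s_0)|^2\le2\int_{s_0}^\infty\mu\,|Er|\,|(Er)'|$. Hence
\begin{equation}\tag{A.1}\label{agmon}
\mu(s_0)|r(s_0)|^2\le C\int E^2\big(\mu^{-2}|f_0|^2+|f_1|^2\big).
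\end{equation}
We have $D(s)\ge|s-s_0|$, so that $\mu w^2\le(1+D)^{2n+1}\mu(s_0)w(s_0)^2$. Moreover $|D'|=\mu$. The right-hand side of \eqref{agmon} is therefore at most $C_n\mu(s_0)w(s_0)^2$, and $|r|\le C_nw$.

For general data we truncate and pass to the limit. This gives a solution $r_D$ of the Dirichlet problem with $|r_D|\le C_nw$. A solution of the homogeneous equation with polynomial growth has a derivative of polynomial growth, so \eqref{agmon} applies to it if it vanishes at $0$. Thus $r_D$ is unique.

\medskip
\emph{The homogeneous solution.} Writing $A=\zeta+r$, we obtain a unique solution of polynomial growth of $A''=qA$ with $A(0)=1$. Here the data are supported in $[0,2]$, so \eqref{agmon} gives $|A|\le Ce^{-cs}$. By this bound and uniqueness,
$$I(\kappa,\beta):=\int_0^\infty e^{-\kappa s}A\,ds$$
is a continuous function of the parameters.

We show that $I\ne0$ when $\vartheta=0$, by McLeod's argument \cite{HM,GGKRS}. Assume that $I=0$, and let $\phi$ solve $\phi''-a^2\phi=A$ with $\phi(0)=\phi'(0)=0$. If $a>0$, then $\phi$ decays exponentially with its derivatives. If $a=0$, then $\phi$ is bounded and its derivatives decay exponentially. The function $\sigma:=\phi/s$ is smooth on $[0,\infty)$ and vanishes at $0$. We multiply the equation
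$$(\pa_s^2-a^2)^2\phi=ibs\,(\pa_s^2-a^2)\phi$$
by $\bar\sigma$ and integrate. The right-hand side gives $-ib\int(|\phi'|^2+a^2|\phi|^2)$, which is imaginary. On the left we use $\phi''=s\sigma''+2\sigma'$ and $\phi''''=s\sigma''''+4\sigma'''$, and integrate by parts. The real part is
$$|\sigma'(0)|^2+\int_0^\infty s\big(|\sigma''|^2+2a^2|\sigma'|^2+a^4|\sigma|^2\big)\,ds=0 .$$
Hence $\sigma=0$, which contradicts $A(0)=1$.

By compactness, $|I|\ge c>0$ on the whole parameter set once $\vartheta_0$ is small enough. The solutions of polynomial growth of the differential equation are the functions $r_D+\text{const}\cdot A$. The integral condition selects
$$r=r_D+\frac1I\Big(m-\int_0^\infty e^{-\kappa s}r_D\,ds\Big)A ,$$
which satisfies the stated bound.\qed

\section*{Appendix B: Proof of Lemma \ref{lem:int}}

In the whole plane, $L$ is an operator of Kolmogorov type \cite{Kolmogorov}, and $e^{tL}$ has the Gaussian kernel
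$$\frac1{4\pi\sqrt{t\sigma_t}}\exp\Big(-\frac{(y-y')^2}{4t}-\frac{\big(x-x'-t(y+y')/2\big)^2}{4\sigma_t}\Big),\qquad\sigma_t:=t+\frac{t^3}{12}.$$
Its integral in $(x',y')$ is $1$. In this $L^1$ norm, each derivative in $y$ or $y'$ costs a factor $Ct^{-1/2}$, and each derivative in $x$ or $x'$ costs $C\min(t^{-1/2},t^{-3/2})$. Restriction to $|y-y'|\ge R/4$ gains a factor $Ce^{-cR^2/t}$.

Let $\chi(y)$ be supported in $(R/2,2R)$ and equal to $1$ on $[3R/4,3R/2]$, with $|\chi^{(k)}|\le CR^{-k}$. By local elliptic regularity $w$ is of class $C^1$. With $T:=R^2$, we have
$$\chi w=e^{TL}(\chi w)-\int_0^Te^{tL}\big(2\pa_y(\chi'w)-\chi''w\big)\,dt-\int_0^Te^{tL}(\chi g)\,dt .$$
On the line $y=R$, the kernel bounds show that the first two terms have gradient at most $CR^{-1}\|w\|$, and $x$-derivative at most $CR^{-3}\|w\|$. We cut the last integral at a time $t_0\le1$. The part $t\le t_0$ has gradient at most $Ct_0^{1/2}\|g\|$. For the part $t\ge t_0$ we use two identities. The first is
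$$\chi g=\pa_x(\chi F_1)+\pa_y(\chi F_2)-\chi'F_2 .$$
The second comes from $y\pa_x=\Delta-L$: for bounded $f$ supported in the strip,
\begin{equation}\tag{B.1}\label{transport}
\int_{t_0}^Te^{tL}\pa_xf\,dt=\int_{t_0}^Te^{tL}\Delta\Big(\frac fy\Big)\,dt-\Big[e^{tL}\Big(\frac fy\Big)\Big]_{t=t_0}^{t=T}.
\end{equation}

For \eqref{int2} we take $t_0=R^{-4}$. By the first identity, the gradient of the part $t\ge t_0$ is at most
$$C\|F\|\int_{t_0}^T\big(t^{-1}+R^{-1}t^{-1/2}\big)\,dt\le C\ln R\,\|F\| .$$

For \eqref{int1} we take $t_0=1$. The terms containing $F_2$ are treated in the same way. For the remaining one we use \eqref{transport} with $f=\chi F_1$. The gradient of the right-hand side is at most $C(1+\int_1^\infty t^{-3/2}dt)R^{-1}\|F_1\|$.

For \eqref{int3} we take $t_0=R^{-2}$. Since $\pa_x$ commutes with $e^{tL}$, the $x$-derivative of the part $t\ge t_0$ is given by \eqref{transport} with $f=\chi g$. It is at most $C(1+\int_{t_0}^Tt^{-1}dt)R^{-1}\|g\|\le CR^{-1}\ln R\,\|g\|$.\qed

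\end{document}
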